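\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.7in]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\eff}{{\rm eff}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Active Fixed Points in the Problem of Active Scalar Advection:\\ Global Flow and Two-Loop Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An active scalar field advected by a thermally fluctuating fluid is studied with the field theoretic renormalization group (RG) in $d=2-\ep$ dimensions. Earlier one-loop work [Antonov and Kostenko, arXiv:1911.07660] concluded that all nontrivial infrared (IR) regimes are passive. We solve the one-loop flow globally and show that this holds only when the scalar is colder than the fluid. Equality of the two temperatures is preserved to all orders and leads to an active fixed point with exactly known scaling exponents. A hotter scalar runs to strong coupling for $d\le2$. For $d>2$ it has a non-equilibrium critical point at infinite Prandtl number. In that limit we calculate all the RG functions to two loops and obtain $z=2+5(d-2)/11+0.110\,(d-2)^2$. For a scalar with $N$ components, an IR attractive active fixed point exists at small $\ep>0$ if and only if $N\ge4$.
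\end{abstract}

\section{Introduction} \label{sec:Intro}

The renormalization group (RG) theory of fluctuating fluids goes back to Forster, Nelson and Stephen \cite{FNS}. They showed that in $d=2-\ep$ dimensions thermal noise makes the viscosity grow as $k^{-\ep/2}$ at small wave numbers $k$, and that the diffusivity of a passive scalar follows the same law. A natural question is whether a scalar that acts back on the flow \cite{Ruiz,Celani} can produce a different infrared (IR) behaviour.

So far the RG has answered in the negative. Nandy and Bhattacharjee \cite{Nandy} found the back reaction irrelevant for turbulent stirring. Antonov and Kostenko \cite{AK} found the same for thermal noise. Their only active fixed points have negative or complex parameters, and in $d=2$ they reported a flow to the Gaussian line for physical initial data.

In two dimensions the model of \cite{AK} is magnetohydrodynamics, the scalar being the magnetic potential. The one-loop RG for that system was developed in \cite{FSP} and, consistently near $d=2$, by Hnatich, Honkonen and Jurcisin \cite{HHJ}. The latter authors also concluded that there is no magnetically driven scaling regime. They mention eight unstable real fixed points, which they set aside as physically irrelevant and do not list. The leading-order coordinates of our points 3 and 4 with $N=1$ solve their equations, so these points are presumably among the eight. We know of no analysis of the global flow in this model, and of no calculation with the back reaction beyond one loop.

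We use two ideas from critical dynamics. The first is that a ratio of kinetic coefficients can vanish at a fixed point, as in model~H \cite{SHH} and in ``weak scaling'' regimes \cite{DP}. The second is to treat the ratio of two noise temperatures as a running coupling \cite{TR,ST}. Let $r$ be the temperature of the scalar divided by that of the fluid. Our results for the model of \cite{AK} are the following.

(i) The surface $r=1$ is RG invariant to all orders. It carries an active fixed point, where the viscosity scales exactly as $k^{-\ep}$ and the diffusivity stays finite. A system in true thermal equilibrium has $r=1$ without any tuning, so it never reaches the passive regime.

(ii) We determine the fate of every one-loop trajectory. For $d<2$ the basin of the passive point is exactly $r<1$. For $r>1$ and $d\le2$, arbitrarily weak couplings run away.

(iii) For $r>1$ and $d>2$, a critical surface separates the Gaussian regime from the runaway. It is governed by a non-equilibrium active fixed point at infinite Prandtl number. We calculate all the RG functions in that limit to two loops, and the critical exponents to order $\ep^2$.

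(iv) If the scalar has $N$ components, an active fixed point is IR attractive in all directions at small $\ep>0$ precisely when $N\ge4$. It violates detailed balance for $N=4,5$ and satisfies it for $N\ge6$. The case $N=6$ is decided by the two-loop terms.

The paper is organized as follows. Sections~\ref{sec:Model} and~\ref{sec:FT} define the model and its field theory. Section~\ref{sec:UV} treats the ultraviolet (UV) divergences and proves the all-order identities. The one-loop and two-loop calculations occupy sections~\ref{sec:One} and~\ref{sec:Two}, and the RG functions are collected in section~\ref{sec:RG}. The fixed points and the global flow are analyzed in section~\ref{sec:FP}. Section~\ref{sec:Conc} concludes, and the integrals are evaluated in the Appendix.

\section{The model} \label{sec:Model}

The scalar $\theta^a$, $a=1,\dots,N$, and the incompressible velocity $v_i$ obey
\begin{equation}
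\nabla_t\theta^a=\kappa_0\partial^2\theta^a+\xi^a,\qquad
\nabla_t v_i=\nu_0\partial^2v_i-\partial_i\wp-\alpha_0(\partial_i\theta^a)\,\partial^2\theta^a+\eta_i ,
\label{model}
\end{equation}
where $\nabla_t=\partial_t+v_k\partial_k$ and $\wp$ is the pressure. The noises $\xi$ and $\eta$ are independent, Gaussian and white in time. Their spectra are $\delta^{ab}$ and $D_0k^2P_{ij}({\bf k})$, with $P_{ij}=\delta_{ij}-k_ik_j/k^2$. All four parameters are positive. The model of \cite{AK} is the case $N=1$.

Up to a redefinition of the pressure, the nonlinear terms of the velocity equation are $-\partial_j\Pi_{ij}$, with the momentum flux
\begin{equation}
\Pi_{ij}=v_iv_j+\alpha_0\,\partial_i\theta^a\partial_j\theta^a .
\end{equation}
The nonlinearities conserve the energy $\frac12\int[v^2+\alpha_0(\partial\theta)^2]$. The linear terms and the noises drive its two parts to the temperatures
\begin{equation}
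T_v=D_0/2\nu_0,\qquad T_\theta=\alpha_0/2\kappa_0 .
\end{equation}

\section{Field theoretic formulation} \label{sec:FT}

The De Dominicis--Janssen action \cite{Book} of the problem (\ref{model}) is
\begin{equation}
{\cal S}=\tfrac12D_0(\partial_kv'_i)^2+v'_i\{-\nabla_tv_i+\nu_0\partial^2v_i-\alpha_0(\partial_i\theta^a)\partial^2\theta^a\}
+\tfrac12\theta'^a\theta'^a+\theta'^a\{-\nabla_t\theta^a+\kappa_0\partial^2\theta^a\},
\label{action}
\end{equation}
with integration over space and time understood. The couplings of \cite{AK} are $g_0=D_0/\nu_0^3$, $w_0=\alpha_0/\nu_0^3$ and the inverse Prandtl number $u_0=\kappa_0/\nu_0$. We keep $u_0$, but replace the other two by the combinations used, up to normalization, in \cite{HHJ}:
\begin{equation}
f_0=\frac{\bar S_dD_0}{2\nu_0^2\kappa_0},\qquad h_0=\frac{\bar S_d\,\alpha_0}{2\nu_0\kappa_0^2}.
\label{fh}
\end{equation}
Here $\bar S_d$ is the area of the unit sphere divided by $(2\pi)^d$. For both bare and renormalized couplings we write
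\begin{equation}
r=\frac hf=\frac{w}{gu}=\frac{T_\theta}{T_v},\qquad \chi=f-h .
\end{equation}

The boundary $u=0$ at fixed $f$ and $h$ is the \emph{inertialess model}, in which the term $v'\nabla_tv$ is dropped from (\ref{action}). In the variables of \cite{AK} this whole boundary collapses to the point $g=w=u=0$. This is why its fixed points were not seen there.

\section{UV divergences and renormalization} \label{sec:UV}

At $d=2$ the total canonical dimensions of $v,v',\theta,\theta'$ are $1,1,0,2$. Each external leg $v'$, $\theta'$ or $\theta$ of a 1-irreducible diagram carries a factor of its momentum. The real index of divergence is therefore
\begin{equation}
\delta'=4-N_v-2N_{v'}-N_\theta-3N_{\theta'},
\end{equation}
where $N_v$, etc., count the legs. A non-vanishing function needs a response field and an even number of scalar legs. This leaves $\langle v'v\rangle$, $\langle v'v'\rangle$, $\langle\theta'\theta\rangle$, $\langle v'\theta\theta\rangle$ and $\langle v'vv\rangle$, and Galilean symmetry excludes the last counterterm. Thus, as in \cite{AK}, the fields are not renormalized, and
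\begin{equation}
e_0=e\,Z_e,\qquad e=\nu,\ D,\ \kappa,\ \alpha .
\end{equation}
The same counting applies to the inertialess model. We use minimal subtraction (MS). The renormalized couplings $f,h$ are given by (\ref{fh}) with renormalized parameters and a factor $\mu^{-\ep}$.

Two of the constants can be obtained from equal-time averages. Impose a uniform gradient, $\theta^a=\delta^{a1}\,{\bf G}\cdot{\bf x}+\phi^a$, and remove the modes of $\phi$ and $v$ with $k<m$. Reducible diagrams are then absent, since they contain a line with zero momentum. The functions $\langle\theta'\theta\rangle$ and $\langle v'\theta\theta\rangle$, to leading order in the external momenta, are the mean fluxes of the scalar and of the momentum. They define effective coefficients through the terms of order $G^2$:
\begin{equation}
\kappa_\eff\,G^2=\kappa_0G^2-\langle({\bf G}\cdot{\bf v})\phi^1\rangle,\qquad
\langle\Pi_{ij}\rangle=\alpha_\eff\,G_iG_j+(\dots)\,\delta_{ij}.
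\label{eff}
\end{equation}
These coefficients must be UV finite in renormalized variables.

We now show that, \emph{to all orders and for all $u$ and $N$,}
\begin{equation}
Z_\kappa=Z_\alpha=1,\qquad Z_D=Z_\nu\qquad\text{at } r=1 .
\label{exact}
\end{equation}
Let $T_v=T_\theta=T$ and ${\cal E}=\frac12\int[v^2+\alpha_0(\partial\phi)^2]$. The dissipative terms together with the noises preserve the distribution $\exp(-{\cal E}/T)$. The remaining terms conserve both the phase volume and $\cal E$. This includes the terms with ${\bf G}$: the term $-{\bf G}\cdot{\bf v}$ in $\partial_t\phi^1$ and the term $-\alpha_0{\bf G}\,\partial^2\phi^1$ in $\partial_t{\bf v}$ make opposite contributions to $d{\cal E}/dt$. Hence the same Gaussian distribution is stationary for every ${\bf G}$. It follows that $\kappa_\eff=\kappa_0$ and $\alpha_\eff=\alpha_0$, and that the equal-time velocity correlator is $TP_{ij}$.

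Suppose that (\ref{exact}) holds up to $n-1$ loops, and keep only those counterterms. The resulting action has equal temperatures. So the $n$-loop contributions to the three quantities just named vanish, subtractions of subdivergences included. The $n$-loop counterterms would add to them pure poles proportional to $Z_\kappa^{(n)}$, $Z_\alpha^{(n)}$ and $Z_D^{(n)}-Z_\nu^{(n)}$. Finiteness forces these to vanish, which completes the induction.

\section{One-loop results} \label{sec:One}

At one loop $Z_e=1-a_e/\ep$, where
\begin{equation}
a_\nu=\frac{uf+Nh}{8},\qquad a_D=\frac{uf+Nh^2/f}{8},\qquad
a_\kappa=\frac{\chi}{2(1+u)},\qquad a_\alpha=-\frac{\chi}{4}.
\label{one}
\end{equation}
The factor $N$ counts closed scalar loops. For $N=1$ these are eqs.~(3.9) of \cite{HHJ} with $g_{v2}=4\pi f$, $g_{b2}=4\pi h$ and no long-range forcing. The first three also agree with \cite{AK}, but the value of $a_\alpha$ given there is half as large. We therefore rederive it from (\ref{eff}).

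Put ${\bf G}_\perp=P({\bf k}){\bf G}$, and let $Y_k$ be the spectrum of $\langle({\bf G}\cdot{\bf v})\phi^1\rangle$. To order $G^2$, the equations (\ref{model}) linearized about the gradient give
\begin{equation}
Y_k=\frac{(T_\theta-T_v)\,G_\perp^2}{(\nu_0+\kappa_0)k^2},\qquad
\delta\langle\phi^1\phi^1\rangle_k=-\frac{Y_k}{\kappa_0k^2},\qquad
\delta\langle v_iv_j\rangle_k=\frac{\alpha_0Y_k}{\nu_0}\,\frac{G_{\perp i}G_{\perp j}}{G_\perp^2}.
\end{equation}
In $d=2$ the angular average of $G_\perp^2$ is $G^2/2$, which gives $a_\kappa$. Further, $G_{\perp i}G_{\perp j}/G_\perp^2=\delta_{ij}-\hat k_i\hat k_j$ with $\hat{\bf k}={\bf k}/k$. Up to a trace, the two parts of $\Pi_{ij}$ then add up to $-(\alpha_0/\kappa_0)(1+u_0)Y_k\hat k_i\hat k_j$. The average of $G_\perp^2\hat k_i\hat k_j$ is $-G_iG_j/4$ plus a trace, so $a_\alpha=-\chi/4$.

\section{Two-loop results} \label{sec:Two}

This section deals with the inertialess model. The couplings $f,h,\chi$ are the bare ones, and $m=1$. We choose units of time and of $\theta$ in which the free mode $\phi_k$ has decay rate $k^2$ and variance $1/k^2$. Sums over modes in a unit volume become integrals $\int_k=\int dk\,k^{d-1}\times(\text{angular average})$, the factor $\bar S_d$ being absorbed in the couplings.

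\subsection{Stationarity equations}

Without inertia the velocity can be eliminated, and $\phi$ is a Markov process with generator $L=L_0+L_1$. Here $L_0$ describes the free relaxation, and
\begin{equation}
L_1=\sum_{{\bf q},{\bf n}}\frac1{q^2}\big[fX_qX_{-q}-h\,(X_qH)\,X_{-q}\big],\qquad
X_q\phi^a_k=({\bf n}\cdot{\bf G})\,\delta^{a1}\delta_{kq}+i({\bf n}\cdot{\bf k})\,\phi^a_{k-q}.
\label{gen}
\end{equation}
The first-order operator $X_q$ describes advection by the mode ${\bf n}e^{i{\bf qx}}$, where ${\bf n}$ runs over an orthonormal basis transverse to ${\bf q}$, and $H=\frac12\int(\partial\phi)^2$. The first term of (\ref{gen}) comes from the thermal part of the velocity. The second comes from the flow $v_q=hX_{-q}H/q^2$ driven by the scalar.

Let $\langle\dots\rangle_0$ and colons denote averaging and Wick ordering with the weight $e^{-H}$, and put $X^2=\sum q^{-2}X_qX_{-q}$. Since $X_q$ preserves phase volume, integration by parts gives
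\begin{equation}
\langle L_1F\rangle_0=\chi\,\langle X^2F\rangle_0
\label{parts}
\end{equation}
for any functional $F$. If $F$ is a Wick monomial with $L_0F=-S_FF$, the stationarity condition $\langle LF\rangle=0$ thus yields $\langle F\rangle=\chi\langle X^2F\rangle_0/S_F$ to first order.

From now on ${\bf k}+{\bf p}+{\bf q}=0$, and
\begin{equation}
\begin{gathered}
S=k^2+p^2+q^2,\qquad \Delta=k^2p^2-({\bf k}\cdot{\bf p})^2,\qquad W=\Delta/q^4,\\
{\bf a}_k=P({\bf k})\,{\bf p},\qquad V_k=({\bf G}\cdot{\bf a}_k)(p^2-q^2).
\end{gathered}
\end{equation}
The quantities ${\bf a}_p$, $V_p$ and $V_q$ follow by the cyclic permutation ${\bf k}\to{\bf p}\to{\bf q}$. The first-order moments are
\begin{align}
\langle\wick{|\phi^a_k|^2}\rangle&=\chi\,\delta^{a1}\frac{G_\perp^2}{k^4}+C'_k,\qquad
C'_k=\frac{\chi}{k^2}\int_pW\Big(\frac1{p^2}-\frac1{k^2}\Big),\label{m2}\\
\sum_a\langle\phi^1_k\phi^a_p\phi^a_q\rangle&=\frac{2i\chi\,(NV_k+V_p+V_q)}{k^2p^2q^2S}.\label{m3}
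\end{align}
The Wick-ordered fourth moments do not depend on ${\bf G}$ at this order.

For a symmetric tensor $E_{ij}$ define
\begin{equation}
s_k=E_{ij}\hat k_i\hat k_j,\qquad Q=\tfrac12\sum_ks_k\phi^a_k\phi^a_{-k},\qquad
O=-L_0Q=\int E_{ij}\,\wick{\partial_i\phi^a\partial_j\phi^a}.
\end{equation}
From (\ref{gen}),
\begin{equation}
X_qQ=({\bf n}\cdot{\bf G})\,s_q\phi^1_{-q}-\frac i2\sum_k({\bf n}\cdot{\bf k})(s_k-s_p)\,\phi^a_k\phi^a_p,
\end{equation}
and $X_qH$ is the same expression with $s_k$ replaced by $k^2$. After Wick ordering,
\begin{equation}
L_1Q=\chi\sum_k\frac{G_\perp^2s_k}{k^2}
+\sum_k\big[b_k\,\wick{\phi^a_k\phi^a_{-k}}-hG_\perp^2s_k\,\wick{|\phi^1_k|^2}\big]
+\frac{ih}{2}\sum_{k,p}U\,\phi^1_k\phi^a_p\phi^a_q+\dots,
\label{LQ}
\end{equation}
where the dots stand for constant and quartic terms independent of ${\bf G}$, and
\begin{equation}
b_k=\int_pW(s_p-s_k)\Big(\chi+h\frac{k^2}{p^2}\Big),\qquad
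U=({\bf G}\cdot{\bf a}_k)\Big[s_p-s_q+s_k\frac{p^2-q^2}{k^2}\Big].
\end{equation}

\subsection{The integrals}

All the two-loop integrands below are integrable at $p=0$ and at $q=0$. Removing the IR cutoff from these two lines changes the inner integral by a relative amount $O(1/k)$, which does not affect the poles. Each two-loop term then equals $\int_1^\infty dk\,k^{-1-2\ep}=1/2\ep$ times an integral over ${\bf p}$ at $k=1$.

Put $x=p^2$, $y=q^2$ and $\sigma=\sin^2\vartheta$, where $\vartheta$ is the angle between ${\bf k}$ and ${\bf p}$. At $k=1$ we have $\Delta=x\sigma$ and $S=1+x+y$. Six integrals occur. With $\lambda=\ln(4/3)$, their values up to $O(\ep)$ are (see the Appendix)
\begin{equation}
\begin{aligned}
I_1&=\int_p\frac{\sigma(x-1)}{y^2}=\frac1{2\ep}-\frac12,&\quad
I_4&=\frac1{d-1}\int_p\frac{\sigma(x-y)^2}{yS}=\frac1{4\ep}+\frac{9\lambda-1}{8},\\
I_2&=\int_p\frac{x\sigma^2}{y^2}=\frac3{8\ep}-\frac18,&
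I_5&=\frac1{d-1}\int_p\frac{\sigma(x-y)(y-1)(y-x-1)}{xyS}=-\frac1{4\ep}+\frac{45\lambda-13}{8},\\
I_3&=\int_p\frac{\sigma^2}{y^2}=\frac38,&
I_6&=\int_p\frac{\sigma^2(x-y)^2}{y^2S}=\frac{27\lambda-7}{8}.
\end{aligned}
\label{ints}
\end{equation}
In particular, $C'_k=-\chi I_1k^{-2-\ep}$. For $E_{ij}=\delta_{ij}$ we have $b_k=0$. For traceless $E_{ij}$, averaging over rotations about ${\bf k}$ turns $s_p-s_k$ into $-s_k\sigma d/(d-1)$, so that
\begin{equation}
b_k=-Ms_kk^{2-\ep},\qquad M=\frac{d}{d-1}(\chi I_2+hI_3)=\chi\Big(\frac3{4\ep}+\frac18\Big)+\frac34h .
\label{M}
\end{equation}
We write each effective coefficient in the form
\begin{equation}
\frac{e_\eff}{e_0}=1+A_e\Big\{\frac1\ep+\frac{J_e}{2\ep}\Big\}.
\label{form}
\end{equation}

\subsection{Diffusivity and the active vertex}

The balance equation for $\langle\phi^a\phi^a\rangle$ equates $-\langle({\bf G}\cdot{\bf v})\phi^1\rangle$ to the ${\bf G}$-dependent part of $\langle(\partial\phi)^2\rangle$. By (\ref{eff}), the coefficient of $E_{ij}G_iG_j$ in $\langle O\rangle$ is therefore $\kappa_\eff/\kappa_0-1$ for $E_{ij}=\delta_{ij}$. For traceless $E_{ij}$ it is $\alpha_\eff/\alpha_0-1$.

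Stationarity gives $\langle O\rangle=\langle L_1Q\rangle$ exactly. Inserting (\ref{m2}) and (\ref{m3}) into (\ref{LQ}), and using the symmetry ${\bf p}\leftrightarrow{\bf q}$, we find the $G^2$ part
\begin{equation}
\langle O\rangle=\chi\int_k\frac{G_\perp^2}{k^2}\Big\{s_k+\frac{b_k}{k^2}+hI_1s_kk^{-\ep}\Big\}
-\chi h\int_k\int_p\frac{U\,(NV_k+2V_p)}{k^2p^2q^2S}.
\label{O}
\end{equation}
The scalar products needed are
\[
{\bf a}_k^2={\bf p}\cdot{\bf a}_k=-{\bf q}\cdot{\bf a}_k=\frac{\Delta}{k^2},\qquad
{\bf q}\cdot{\bf a}_p=\frac{\Delta}{p^2},\qquad
{\bf a}_k\cdot{\bf a}_p=\frac{\Delta\,({\bf k}\cdot{\bf p})}{k^2p^2},\qquad
{\bf k}\cdot{\bf a}_k={\bf p}\cdot{\bf a}_p=0 .
\]
For $s_k=1$, averaging over the direction of ${\bf G}$ gives
\begin{equation}
A_\kappa=\frac{d-1}{d}\chi,\qquad J_\kappa=h\,(I_1-NI_4-I_5).
\label{Jk}
\end{equation}

For traceless $E_{ij}$, the average over common rotations of vectors ${\bf l},{\bf a},{\bf b}$ is
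\[
s_l\,({\bf G}\cdot{\bf a})({\bf G}\cdot{\bf b})\ \to\
-\frac{2E_{ij}G_iG_j}{d(d+2)}\;\frac{{\bf a}\cdot{\bf b}-d\,(\hat{\bf l}\cdot{\bf a})(\hat{\bf l}\cdot{\bf b})}{d-1}.
\]
The term with $I_1$ in (\ref{O}) and the term with $s_k$ in $U$ reproduce $J_\kappa$, and $b_k$ gives $-M$. The part $s_p-s_q$ of $U$, multiplied by $NV_k$, gives $-2NhI_6$. Multiplied by $V_p$, it gives an integrand proportional to $\Delta^2(q^2-k^2)/(k^4p^4q^4S)$, which is odd under ${\bf k}\leftrightarrow{\bf q}$ and drops out. Hence
\begin{equation}
A_\alpha=-\frac{2\chi}{d(d+2)},\qquad J_\alpha=J_\kappa-M-2NhI_6 .
\label{Ja}
\end{equation}

\subsection{Noise and viscosity}

Now let ${\bf G}=0$ and $s_k=\hat k_1\hat k_2$, so that $hO$ is the shear stress and the angular average of $s_k^2$ is $1/d(d+2)$. The function $\langle v'v'\rangle$ is the time integral of the stress correlator. The function $\langle v'v\rangle$ is the response of the stress to a uniform shear. If $\cal Y$ generates advection by the flow $v_1=x_2$, then
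\begin{equation}
\frac{D_\eff}{D_0}=1+\frac{h^2}{f}\langle OR\rangle,\qquad
\frac{\nu_\eff}{\nu_0}=1-h\langle{\cal Y}R\rangle,\qquad R=(-L)^{-1}O .
\label{GK}
\end{equation}
For $\chi=0$ the stationary weight is $e^{-H}$ for every ${\bf G}$, by (\ref{parts}), and $\langle{\cal Y}R\rangle_0=-\langle OR\rangle_0$. So the induction that gave (\ref{exact}) also works directly at $u=0$.

To the order required, $R=Q+(-L_0)^{-1}L_1Q$. Only the quadratic Wick part of the second term contributes to (\ref{GK}), and it amounts to replacing $s_k$ by $s_k+b_k/k^2$ in $Q$.

The shear adds $k_1\partial C_k/\partial k_2$ to the rate of change of the spectrum $C_k=k^{-2}+C'_k$. Therefore\footnote{Moving the derivative off $C_k$ produces a surface term at $k=m$, proportional to $h(1-M-\chi I_1)$. It is finite after one-loop renormalization and does not change $Z_\nu$.}
\[
-\langle{\cal Y}R\rangle=-\frac N2\int_k\Big(s_k+\frac{b_k}{k^2}\Big)k_1\frac{\partial C_k}{\partial k_2}
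=N\int_ks_k\Big(s_k+\frac{b_k}{k^2}\Big)\Big[\frac1{k^2}+\Big(1+\frac\ep2\Big)C'_k\Big],
\]
that is,
\begin{equation}
A_\nu=\frac{Nh}{d(d+2)},\qquad J_\nu=-M-\Big(1+\frac\ep2\Big)\chi I_1 .
\label{Jn}
\end{equation}

For the noise, the second term of $R$ contributes $N\int_ks_kb_k/k^4$. The first term is found from $\langle LQ^2\rangle=0$ and (\ref{parts}):
\[
\langle OQ\rangle=N\int_ks_k^2C_k+\frac\chi2\langle X^2Q^2\rangle_0
=N\int_ks_k^2C_k+N\chi\int_k\int_pW\,\frac{s_k(s_p-s_k)}{k^2}\Big(\frac1{k^2}-\frac1{p^2}\Big).
\]
Thus
\begin{equation}
A_D=\frac{Nh^2}{f\,d(d+2)},\qquad J_D=-M-\chi I_1-\frac{d}{d-1}\chi\,(I_2-I_3).
\label{JD}
\end{equation}

\section{RG equations} \label{sec:RG}

Let $\gamma_e=\mu\partial_\mu\ln Z_e$, $\beta_f=\mu\partial_\mu f$, and so on, with the bare parameters held fixed. The definitions (\ref{fh}) give
\begin{equation}
\beta_f=f(-\ep+2\gamma_\nu+\gamma_\kappa-\gamma_D),\qquad
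\beta_r=r(\gamma_D-\gamma_\nu+\gamma_\kappa-\gamma_\alpha),\qquad
\beta_u=u(\gamma_\nu-\gamma_\kappa).
\label{beta}
\end{equation}
At one loop $\gamma_e=a_e$.

For the two-loop terms at $u=0$, write $J_e=B_e/\ep+c_e$ and $A_e=a_e(1+\rho_e\ep+\dots)$. Here $\rho_\kappa=-1/2$, and $\rho_e=3/4$ in the other three cases. Equations (\ref{Jk}), (\ref{Ja}), (\ref{Jn}) and (\ref{JD}) give
\begin{equation}
\begin{aligned}
B_\nu&=-\tfrac54\chi,& c_\nu&=\tfrac18\chi-\tfrac34h,\\
B_D&=-2\chi,& c_D&=\chi-\tfrac34h,\\
B_\kappa&=\tfrac14(3-N)h,& c_\kappa&=\tfrac18h\,[9-45\lambda+N(1-9\lambda)],\\
B_\alpha&=B_\kappa-\tfrac34\chi,\qquad& c_\alpha&=-\tfrac18\chi+\tfrac18h\,[3-45\lambda+N(15-63\lambda)].
\end{aligned}
\label{Bc}
\end{equation}

The double poles are fixed by the one-loop result: the product $e\,a_e$ in renormalized variables must equal its bare value times $1+B_e/\ep$. Explicitly, this requires
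\[
B_\nu=a_\alpha-2a_\kappa,\quad B_D=2a_\alpha-3a_\kappa,\quad B_\alpha-B_\kappa=a_\alpha-a_\kappa,\quad
\chi B_\kappa=f(a_D-2a_\nu)-h(a_\alpha-a_\nu-a_\kappa).
\]
All four relations hold with (\ref{one}). They would fail with the value of $a_\alpha$ given in \cite{AK}.

In terms of bare couplings at $\mu=1$, the MS constant is $Z_e^{-1}=1+a_e/\ep+(a_eB_e/\ep+\gamma_e^{(2)})/2\ep$, where $\gamma_e^{(2)}$ is the two-loop part of $\gamma_e$. Subtracting this from (\ref{form}) leaves
\[
e_\eff-e=e_0a_e\Big\{\rho_e+\frac{c_e+\rho_eB_e-\gamma_e^{(2)}/a_e}{2\ep}\Big\}.
\]
This is finite only if the braces equal $\rho_e(1+B_e/\ep)$. Hence $\gamma_e=a_e(1+c_e-\rho_eB_e)$, and we obtain
\begin{equation}
\boxed{\begin{aligned}
\gamma_\nu&=\frac{Nh}{8}\Big[1+\frac{17}{16}\chi-\frac34h\Big],\qquad
\gamma_D=\frac{Nh^2}{8f}\Big[1+\frac52\chi-\frac34h\Big],\\
\gamma_\kappa&=\frac\chi2\Big[1+\frac h8\,(12-45\lambda-9N\lambda)\Big],\\
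\gamma_\alpha&=-\frac\chi4\Big[1+\frac7{16}\chi+\frac h{16}\big(-3-90\lambda+N(33-126\lambda)\big)\Big].
\end{aligned}}
\label{gam}
\end{equation}
These expressions obey (\ref{exact}). They give
\begin{equation}
\beta_r=\frac{f\,r(1-r)}{8}\Big\{6-Nr+\frac78f+h\Big[\frac{13}4Nr+\frac{19-135\lambda}{4}+N\,\frac{49-324\lambda}{16}\Big]\Big\}.
\label{br}
\end{equation}

The line $h=0$ provides an independent check. There the inertialess model is Kraichnan's rapid-change model with velocity exponent $\ep$, and $f_*=2\ep$. The exact exponent $\zeta$ of its pair correlator in the sector of angular momentum $l$ satisfies \cite{FGLP}
\[
\zeta(\zeta+d+\ep-2)=l(l+d-2)\,\frac{d-1+\ep}{d-1}.
\]
The traceless operator $\partial_i\theta\partial_j\theta$ has $l=2$. At $d=2-\ep$ we must therefore have
\[
-\gamma_\alpha^*=\zeta-2=\sqrt{\frac{2d}{d-1}}-2=\frac\ep2+\frac7{16}\ep^2+\dots,
\]
and this is what (\ref{gam}) gives.

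\section{Fixed points} \label{sec:FP}

Let $\ell=\ln(\mu/k)$, and let a dot denote $d/d\tau$, where $d\tau=f\,d\ell/8$. By (\ref{one}) and (\ref{beta}), the one-loop equations for the running couplings are
\begin{gather}
\dot u=u\Big[\frac{4(1-r)}{1+u}-u-Nr\Big],\qquad
\dot r=r(r-1)\Big[2+\frac4{1+u}-Nr\Big],\label{ur}\\
\dot f=8\ep-\Phi f,\qquad \Phi=u+Nr(2-r)+\frac{4(1-r)}{1+u}.\label{f}
\end{gather}
The pair (\ref{ur}) is closed. Its solutions are bounded, because $\dot u<0$ for $u>4$ and $\dot r<0$ for $r>6$. Moreover,
\begin{equation}
\frac{d}{d\tau}\ln(ur)=-u-2+2r-Nr^2\le-1 .
\label{lyap}
\end{equation}
So a physical fixed point with $f_*\ne0$ has $r_*=0$ or $u_*=0$, and the list below is complete.

\subsection{Coordinates and exponents}

At a fixed point the running viscosity is $\bar\nu\propto k^{-\gamma_\nu^*}$. Since neither $\theta$ nor its noise is renormalized, the scalar correlator has the form $k^{-z}F(k^zt)$ with $z=2-\gamma_\kappa^*$. We denote the eigenvalues of the stability matrix by $\omega$. Positive values mean IR attraction.

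\medskip\noindent
1) \emph{Gaussian points}, $f_*=0$. They attract sufficiently weak couplings for $d>2$.

\medskip\noindent
2) \emph{Passive points}, $r_*=0$. The point of \cite{FNS,AK} has $u_*=(\sqrt{17}-1)/2$, $f_*=4\ep/u_*$ and $z=2-\ep/2$. Its eigenvalues are
\begin{equation}
\ep,\qquad \frac{5+\sqrt{17}}{8}\,\ep,\qquad \frac{17-\sqrt{17}}{16}\,\ep,
\end{equation}
where the second differs from \cite{AK} because of $a_\alpha$. There is also the rapid-change point $u_*=0$, $f_*=2\ep$, which is unstable in $u$.

\medskip\noindent
3) \emph{The equilibrium active point}, $u_*=0$, $r_*=1$. By (\ref{exact}), on the surface $r=1$ we have $\gamma_\kappa=0$ and $\beta_f=f(\gamma_\nu-\ep)$. Therefore, to all orders in $\ep$,
\begin{equation}
z=2,\qquad \gamma_\nu^*=\ep,\qquad \omega_u=\ep .
\end{equation}
The viscosity exponent is twice the passive one, and it comes entirely from the back reaction. From (\ref{gam}) and (\ref{br}), $f_*=h_*=(8\ep/N)(1+6\ep/N)$, and the other two eigenvalues are
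\begin{equation}
\omega_f=\ep-\frac{6\ep^2}{N},\qquad
\omega_r=\frac{N-6}{N}\,\ep+\frac{\ep^2}{N^2}\Big[270\lambda-81+N\Big(162\lambda-\frac{89}2\Big)\Big],
\end{equation}
up to $O(\ep^3)$. For $N=6$ the first-order term of $\omega_r$ vanishes, and
\[
\omega_r=\Big(\frac{69}2\lambda-\frac{29}3\Big)\ep^2\approx0.258\,\ep^2>0 .
\]
At small $\ep>0$ the point is thus attractive within the surface $r=1$ for every $N$. It is attractive in all directions precisely for $N\ge6$.

\medskip\noindent
4) \emph{The non-equilibrium active point}. To leading order,
\begin{equation}
u_*=0,\qquad r_*=\frac6N,\qquad f_*=\frac{2N\ep}{4N-15},\qquad z=2+\frac{6-N}{4N-15}\,\ep,
\end{equation}
with the eigenvalues
\begin{equation}
\ep,\qquad \frac{3(6-N)}{8N-30}\,\ep,\qquad \frac{N+12}{8N-30}\,\ep .
\end{equation}
For $N=4,5$ and $\ep>0$ all three are positive. For $N\le3$ the point is physical only when $d>2$. Together with the result for point~3, this proves statement~(iv) of the Introduction.

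For $N\le3$ and $d>2$, point~4 has exactly one unstable direction, so it is a critical point. We calculate its exponents for $N=1$. The braces in (\ref{br}) vanish on the curve $r=6+r_1f$, where $r_1=659/4-324\lambda$. On this curve
\[
\gamma_\kappa=-\tfrac52f+\big(\tfrac{1053}4\lambda-\tfrac{839}8\big)f^2,\qquad
\gamma_\nu=\tfrac34f+\big(\tfrac{847}{64}-\tfrac{81}2\lambda\big)f^2,\qquad
\gamma_D=\tfrac92f+\big(\tfrac{1365}8-486\lambda\big)f^2 .
\]
The condition $\beta_f=0$ becomes
\[
|\ep|=d-2=\tfrac{11}2f_*+Kf_*^2,\qquad K=\tfrac{7969}{32}-\tfrac{2673}4\lambda .
\]
In the variables $(\ln f,\,r)$ the stability matrix, to the accuracy needed for its negative eigenvalue, is
\[
\Omega=\begin{pmatrix}-|\ep|-(K-\frac74r_1)f_*^2&\ -\frac74f_*\\[2pt] -\frac{15}4r_1f_*^2&\ \frac{15}4f_*\end{pmatrix}.
\]
That eigenvalue is $-|\ep|-(K-\frac{77}{74}r_1)f_*^2\equiv-1/\nu_c$, where $\nu_c$ is the exponent of the crossover length, $|f-f_c|^{-\nu_c}$. Up to $O(\ep^3)$ we obtain
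\begin{equation}
\boxed{\begin{aligned}
z&=2+\frac5{11}|\ep|+\Big(\frac{162}{121}\lambda-\frac{2929}{10648}\Big)\ep^2&&\approx2+0.455\,|\ep|+0.110\,\ep^2,\\
\gamma_\nu^*&=\frac3{22}|\ep|+\Big(\frac{405}{242}\lambda-\frac{7295}{10648}\Big)\ep^2&&\approx0.136\,|\ep|-0.204\,\ep^2,\\
\frac1{\nu_c}&=|\ep|-\Big(\frac{405}{37}\lambda-\frac{91881}{35816}\Big)\ep^2&&\approx|\ep|-0.584\,\ep^2 .
\end{aligned}}
\label{crit}
\end{equation}
Since $z>2$, the critical scalar is subdiffusive.

At points 3 and 4, wherever they are physical, $\omega_u=\gamma_\nu^*-\gamma_\kappa^*$ is positive, so inertia is IR irrelevant. On this ground we identify the exponents of the inertialess model with those of the full one, as is usual for model~H \cite{SHH,Book}. We have not calculated the two-loop terms at $u>0$.

\subsection{Global flow}

We now follow an arbitrary solution of (\ref{ur}), (\ref{f}) with positive initial data. By (\ref{lyap}), $ur\to0$ as $\tau\to\infty$. The sign of $r-1$ is conserved, which leaves three cases.

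(a) Let $r<1$ and $N\le5$. At every sufficiently late $\tau$, either $u<1/8$ or $r<1/8$. In both cases the bracket in the equation for $r$ exceeds $1/2$, so $r\to0$. Then $\dot u/u=4/(1+u)-u+o(1)$. The function $4/(1+u)-u$ is decreasing, so $u$ tends to its zero, $(\sqrt{17}-1)/2$. Hence $\Phi\to\Phi_*=\sqrt{17}-1$.

(b) Let $r=1$, or let $r>1$ and $N\ge6$. Then $u\le ur\to0$. In the second case the bracket is negative, and $r$ decreases to $1$. Hence $\Phi_*=N$.

(c) Let $r>1$ and $N\le5$. Again $u\to0$. We have $\dot r>0$ for $1<r<(6-4u)/N$ and $\dot r<0$ for $r>6/N$, so $r\to6/N$. Hence $\Phi_*=16-60/N$.

The remaining equation (\ref{f}) is linear, with the solution
\begin{equation}
f(\tau)=e^{-\Theta(\tau)}\Big[f(0)+8\ep\int_0^\tau e^{\Theta(\tau')}d\tau'\Big],\qquad
\Theta(\tau)=\int_0^\tau\Phi\,d\tau',\qquad \ell=\int_0^\tau\frac{8\,d\tau'}{f}.
\label{sol}
\end{equation}

Suppose that $\Phi_*>0$. For $\ep>0$ we get $f\to8\ep/\Phi_*$, so the corresponding fixed point is reached. For $\ep=0$ we get $f\simeq8/(\Phi_*\ell)$, and $\bar\nu$ grows as a power of $\ell$ with exponent $(u_*+Nr_*)/\Phi_*$. This exponent is $1/2$ in case (a) and $1$ in case (b). For $\ep<0$ the function $f$ has a simple zero at a finite $\tau$, which corresponds to $\ell=\infty$ and to the Gaussian regime.

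The opposite sign, $\Phi_*<0$, occurs only in case (c) with $N\le3$. Then the integral
\begin{equation}
\Psi=8\int_0^\infty e^{\Theta(\tau)}d\tau
\end{equation}
converges, and it depends only on the initial $u$ and $r$. There are three possibilities.
\begin{itemize}
\item If $f(0)+\ep\Psi>0$, then $f$ grows exponentially in $\tau$ and diverges at a finite $\ell$. This always happens for $d\le2$. For $d=2$ it happens at $\ell=\Psi/f(0)$.
\item If $f(0)+\ep\Psi<0$, then $f$ reaches zero and the regime is Gaussian.
\item If $d>2$ and $f(0)=f_c\equiv|\ep|\Psi$, then $f(\tau)=8|\ep|\int_\tau^\infty e^{\Theta(\tau')-\Theta(\tau)}d\tau'\to8\ep/\Phi_*$, and the trajectory ends at point~4.
\end{itemize}

The outcome for $N\le3$ is summarized in table~\ref{tab}. In particular, the flow to the Gaussian line in $d=2$ reported in \cite{AK} takes place only for $w\le gu$. For $N\ge4$ and $d<2$, the whole region $r>1$ flows to an active point: to point~4 for $N=4,5$ and to point~3 for $N\ge6$.

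\begin{table}[h]
\centering
\caption{IR behaviour of the one-loop flow for $N\le3$, which includes the model of \cite{AK}}
\label{tab}
\medskip
\begin{tabular}{c|c|c|c}
 & $w<gu$ & $w=gu$ & $w>gu$\\ \hline
$d<2$ & passive, $\bar\nu\propto k^{-\ep/2}$ & active, $\bar\nu\propto k^{-\ep}$ & runaway\\
$d=2$ & passive, $\bar\nu\propto\ell^{1/2}$ & active, $\bar\nu\propto\ell$ & runaway\\
$d>2$ & Gaussian & Gaussian & Gaussian for $f<f_c$,\\
 & & & point 4 for $f=f_c$,\\
 & & & runaway for $f>f_c$
\end{tabular}
\end{table}

\section{Conclusion} \label{sec:Conc}

Whether the back reaction matters in the IR range depends on which of the two fields is hotter. For a single scalar, the passive regime of \cite{AK} is reached only when the scalar is the colder one. The boundary $w=gu$ receives no corrections in any order. On it, the viscosity anomaly for $d\le2$ is produced by the scalar. Related logarithmic divergences of transport coefficients are known for two-dimensional hexatics \cite{Zip}. With four or more components, an active regime is stable and needs no tuning.

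For a single hot scalar the flow resembles that of the Kardar--Parisi--Zhang equation \cite{KPZ}: a runaway for $d\le2$, and a threshold for $d>2$ with the exponents (\ref{crit}). The expansion is controlled only near $d=2$. The coefficient $r_1\approx72$ is large, so we attach no quantitative meaning to an extrapolation to $d=3$.

Perturbation theory shows that the runaway trajectories leave the weak-coupling region, but not where they end. The running diffusivity decreases along them. This suggests a connection with the negative eddy resistivity and the inverse cascade of two-dimensional magnetohydrodynamics \cite{Pouquet}. That connection remains a conjecture, and testing it needs non-perturbative methods.

\section*{Appendix. Calculation of the integrals}

Suppose that an integrand behaves as $\varphi(\vartheta)/p^2$ at large $p$. Up to $O(\ep)$, its integral is the sum of two terms. The first is the $d$-dimensional angular average of $\varphi$, divided by $\ep$. The second is the constant term, as $\Lambda\to\infty$, of the two-dimensional integral $\frac12\int_0^{\Lambda^2}dx\,\langle\dots\rangle$. In this Appendix the brackets denote angular averages.

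For $I_1$, $I_2$, $I_4$ and $I_5$, the function $\varphi$ equals $\sigma$, $\sigma^2$, $2\sigma(1-\sigma)/(d-1)$ and $-2\sigma(1-\sigma)/(d-1)$, respectively. To first order in $\ep$,
\[
\langle\sigma\rangle=\frac{d-1}{d}=\frac12-\frac\ep4,\qquad
\langle\sigma^2\rangle=\frac{d^2-1}{d(d+2)}=\frac38-\frac{7\ep}{32},\qquad
\frac{2\langle\sigma(1-\sigma)\rangle}{d-1}=\frac2{d(d+2)}=\frac14+\frac{3\ep}{16}.
\]

In two dimensions put $t=2\sqrt x\cos\vartheta$, so that $y=1+x+t$ and $S=2+2x+t$. Define $x_+=\max(1,x)$ and $B=1+x+\sqrt{1+x+x^2}$. The Fourier series of the Poisson kernel gives
\begin{gather*}
\Big\langle\frac\sigma y\Big\rangle=\frac1{2x_+},\qquad
\Big\langle\frac{\sigma^2}y\Big\rangle=\frac{3-x/x_+^2}{8x_+},\qquad
\Big\langle\frac\sigma{y^2}\Big\rangle=\frac1{2x_+|1-x|},\qquad
\Big\langle\frac{\sigma^2}{y^2}\Big\rangle=\frac3{8x_+^2},\\
\Big\langle\frac\sigma S\Big\rangle=\frac1{2B},\qquad
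\Big\langle\frac{\sigma^2}S\Big\rangle=\frac{3-x/B^2}{8B}.
\end{gather*}
The constant terms for $I_1$, $I_2$ and $I_3$ follow at once. They are $-1/4$, $3/32$ and $3/8$.

For $I_4$, $I_5$ and $I_6$ we use partial fractions in $t$:
\begin{align*}
\frac{(x-y)^2}{yS}&=1+\frac1{1+x}\Big[\frac{x^2}{y}-\frac{(1+2x)^2}{S}\Big],\\
\frac{(x-y)(y-1)\,t}{yS}&=2(1+x)-t+\frac xy-\frac{2(1+2x)(2+x)}{S},\\
\frac{(x-y)^2}{y^2S}&=\frac{x^2}{(1+x)\,y^2}-\frac{x(2+3x)}{(1+x)^2\,y}+\frac{(1+2x)^2}{(1+x)^2\,S}.
\end{align*}
After angular averaging, the terms containing $B$ become rational under the substitution $x=B(B-2)/(2B-1)$, $B\ge2$. The three two-dimensional integrals are then elementary and equal, respectively,
\[
\frac14\ln\Lambda-\frac5{16}+\frac98\lambda,\qquad
-\frac14\ln\Lambda-\frac{23}{16}+\frac{45}8\lambda,\qquad
\frac{27}8\lambda-\frac78 .
\]
Combining the constant terms with the pole terms gives (\ref{ints}).

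\begin{thebibliography}{99}
\bibitem{FNS} D.~Forster, D.~R.~Nelson and M.~J.~Stephen, Large-distance and long-time properties of a randomly stirred fluid. Phys. Rev. A {\bf 16}, 732 (1977).
\bibitem{Ruiz} R.~Ruiz and D.~R.~Nelson, Turbulence in binary fluid mixtures. Phys. Rev. A {\bf 23}, 3224 (1981).
\bibitem{Celani} A.~Celani, M.~Cencini, A.~Mazzino and M.~Vergassola, Active and passive fields face to face. New J. Phys. {\bf 6}, 72 (2004).
\bibitem{Nandy} M.~K.~Nandy and J.~K.~Bhattacharjee, J. Phys. A: Math. Gen. {\bf 31}, 2621 (1998).
\bibitem{AK} N.~V.~Antonov and M.~M.~Kostenko, Renormalization group in the problem of active scalar advection. arXiv:1911.07660 (2019).
\bibitem{FSP} J.-D.~Fournier, P.-L.~Sulem and A.~Pouquet, Infrared properties of forced magnetohydrodynamic turbulence. J. Phys. A: Math. Gen. {\bf 15}, 1393 (1982).
\bibitem{HHJ} M.~Hnatich, J.~Honkonen and M.~Jurcisin, Stochastic magnetohydrodynamic turbulence in space dimensions $d\ge2$. Phys. Rev. E {\bf 64}, 056411 (2001); arXiv:nlin/0106043.
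\bibitem{SHH} E.~D.~Siggia, B.~I.~Halperin and P.~C.~Hohenberg, Renormalization-group treatment of the critical dynamics of the binary-fluid and gas-liquid transitions. Phys. Rev. B {\bf 13}, 2110 (1976).
\bibitem{DP} C.~De~Dominicis and L.~Peliti, Field-theory renormalization and critical dynamics above $T_c$: Helium, antiferromagnets, and liquid-gas systems. Phys. Rev. B {\bf 18}, 353 (1978).
\bibitem{TR} U.~C.~T\"auber and Z.~R\'acz, Critical behavior of $O(n)$-symmetric systems with reversible mode-coupling terms: Stability against detailed-balance violation. Phys. Rev. E {\bf 55}, 4120 (1997); arXiv:cond-mat/9610159.
\bibitem{ST} J.~E.~Santos and U.~C.~T\"auber, Non-equilibrium behavior at a liquid-gas critical point. Eur. Phys. J. B {\bf 28}, 423 (2002); arXiv:cond-mat/0204195.
\bibitem{Book} A.~N.~Vasil'ev, {\it The Field Theoretic Renormalization Group in Critical Behavior Theory and Stochastic Dynamics} (Chapman \& Hall/CRC, Boca Raton, 2004).
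\bibitem{FGLP} A.~L.~Fairhall, O.~Gat, V.~L'vov and I.~Procaccia, Anomalous scaling in a model of passive scalar advection: Exact results. Phys. Rev. E {\bf 53}, 3518 (1996).
\bibitem{Zip} A.~Zippelius, Large-distance and long-time properties of two-dimensional solids and hexatic liquid crystals. Phys. Rev. A {\bf 22}, 732 (1980).
\bibitem{KPZ} M.~Kardar, G.~Parisi and Y.-C.~Zhang, Dynamic scaling of growing interfaces. Phys. Rev. Lett. {\bf 56}, 889 (1986).
\bibitem{Pouquet} A.~Pouquet, On two-dimensional magnetohydrodynamic turbulence. J. Fluid Mech. {\bf 88}, 1 (1978).
\end{thebibliography}

\end{document}
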